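\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{Maintheorem}{Theorem}
\renewcommand{\theMaintheorem}{\Alph{Maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\HK}{\mathrm{HK}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\eps}{\varepsilon}

\title{Unique ergodicity of minimal systems of finite order\\ for arbitrary group actions}
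\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Systems of finite order are the topological counterparts of the Host--Kra factors. Glasner, Gutman, and Ye asked whether every minimal system of finite order is uniquely ergodic. This is known for finitely generated groups and, by a recent theorem of Ackelsberg, Jamneshan, and Shalom, for countable abelian groups. We prove it for all groups. More generally, we show that if the regionally proximal relation of infinite order is trivial for an action of an arbitrary semigroup, then every orbit closure is uniquely ergodic. The proof uses a corner space to approximate continuous functions along an orbit by multiple correlation functions, and it needs no structure theory of nilspaces. We deduce that polynomial maps from countable groups into compact nilspaces are well distributed, and that measurable factor maps between minimal metrizable systems of finite order for such groups are continuous.
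\end{abstract}

\tableofcontents

\section{Introduction}

All groups and semigroups below are discrete, and they are countable only where we say so. Given a semigroup $S$, an \emph{$S$-system} is a non-empty compact Hausdorff space $X$ on which $S$ acts by continuous maps $x \mapsto sx$. It is \emph{minimal} if every orbit closure $\overline{Sx}$ is all of $X$. A \emph{measure} is a regular Borel probability measure, and $X$ is \emph{uniquely ergodic} if exactly one measure on $X$ is preserved by every element of $S$.

Ordered products appear throughout. Write $[d] = \{1,\dots,d\}$, and let $\Omega_d$ be the family of non-empty subsets of $[d]$. For $\bs = (s_1,\dots,s_d) \in S^d$ and $\omega = \{i_1 < \dots < i_r\} \in \Omega_d$, put
\[
s_\omega = s_{i_1} s_{i_2} \cdots s_{i_r},
\]
and let $s_\varnothing$ be the identity. We identify the vertices of $\{0,1\}^d$ with the subsets of $[d]$.

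\subsection{Systems of finite order}

Systems of finite order were introduced for $\Z$-actions by Host, Kra, and Maass \cite{HKM}, and for actions of arbitrary groups by Glasner, Gutman, and Ye \cite{GGY}.

\begin{definition}[System of order $d$]\label{def:order}
Let $G$ be a group and $X$ be a minimal $G$-system. For $g \in G$ and a face $F$ of $\{0,1\}^n$ of codimension one, let $[g]_F \in G^{\{0,1\}^n}$ be equal to $g$ on $F$ and to the identity elsewhere. These elements generate the \emph{Host--Kra group} $\HK^{[n]}$, which acts coordinatewise on $X^{\{0,1\}^n}$. Let $C^{[n]}(X)$ be the orbit closure of a constant configuration. By minimality, it does not depend on the constant. The system $X$ has \emph{order $d$} if every configuration in $C^{[d+1]}(X)$ that is constant away from one vertex is constant. It has \emph{finite order} if it has order $d$ for some $d \in \N$.
\end{definition}

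In the language of \cite{GGY}, order $d$ means that the relation $\mathbf{NRP}^{[d]}$ is trivial. Glasner, Gutman, and Ye asked whether such systems are uniquely ergodic \cite[Question 10.3]{GGY}. The following cases are known.
\begin{enumerate}
\item A minimal system of order $1$ is a rotation on a compact abelian group, and Haar measure is its only invariant measure.
\item If $G$ is finitely generated, a minimal system of finite order is an inverse limit of nilsystems. This is due to Host, Kra, and Maass \cite{HKM} for $G = \Z$ and to Gutman, Manners, and Varj\'u \cite{GMV} in general. Unique ergodicity then follows from the work of Parry \cite{Parry} and Leibman \cite{Leibman}.
\item If $G$ is countable and abelian, unique ergodicity was proved by Ackelsberg and Jamneshan \cite{AJ} for $d=2$, and very recently by Ackelsberg, Jamneshan, and Shalom \cite{AJS} for all $d$. It is the main new ingredient in their density finite sums theorem for abelian groups.
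\end{enumerate}

\subsection{From abelian groups to arbitrary groups}

Our first result answers the question in full.

\begin{Maintheorem}\label{thm:A}
Let $G$ be any group. Every minimal $G$-system of finite order is uniquely ergodic.
\end{Maintheorem}

Neither the hypothesis nor the conclusion involves a topology on $G$, so Theorem~\ref{thm:A} applies to topological groups as well.

The proof in \cite{AJS} starts from a structure theorem of Candela, Gonz\'alez-S\'anchez, and Szegedy, passes to homogeneous spaces of nilpotent Polish groups, and alternates between unique ergodicity and a Wiener--Wintner theorem. We use none of these tools. The only property of a system of order $d$ that we need is that a vertex of a $(d+1)$-cube is determined by the other vertices. As a result, the argument proves a more general theorem, which we describe next.

\subsection{Regional proximality and unique ergodicity}

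An \emph{entourage} is an open subset of $X^2$ containing the diagonal $\Delta$. We let $S$ act diagonally on $X^2$.

\begin{definition}[Higher-order regionally proximal relations]
Let $S$ be a semigroup and $X$ be an $S$-system. Define
\[
\RP^{[d]} = \bigcap_{\alpha}\ \overline{\bigcup_{\bs \in S^d}\ \bigcap_{\omega \in \Omega_d} s_\omega^{-1}\alpha}
\qquad\text{and}\qquad
\RP^{[\infty]} = \bigcap_{d \in \N} \RP^{[d]},
\]
where $\alpha$ ranges over the entourages of $X$.
\end{definition}

For abelian groups these are the relations of \cite{HKM,SY}. The formula above is the one proposed for commutative semigroups by Blahodatna, Detmold, Glasscock, and Le \cite[Section 7]{BDGL}.

\begin{Maintheorem}\label{thm:B}
Let $S$ be any semigroup and $X$ be an $S$-system with $\RP^{[\infty]} = \Delta$. Then every orbit closure in $X$ is minimal and uniquely ergodic.
\end{Maintheorem}

A minimal system of order $d$ has $\RP^{[d]} = \Delta$ (Lemma~\ref{lem:order}), so Theorem~\ref{thm:B} implies Theorem~\ref{thm:A}. Its scope is strictly wider. A group acts on a system of finite order through a nilpotent quotient, while Theorem~\ref{thm:B} also covers faithful actions of non-amenable groups. In particular, it contains the classical theorem that minimal equicontinuous group actions are uniquely ergodic, which is the case $\RP^{[1]} = \Delta$.

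The hypothesis cannot be relaxed to distality, as Furstenberg's minimal skew product on the $2$-torus shows \cite{F61}. The difference between the two conditions is one of uniformity. In a distal system, every point returns close to itself along the ordered products of any infinite sequence. If the first $r$ terms of the sequence always suffice, with $r$ depending only on the required closeness, then $\RP^{[\infty]} = \Delta$ (Lemma~\ref{lem:IP}) and Theorem~\ref{thm:B} applies. For $\Z$-actions, recurrence of this kind was studied by Bergelson and Leibman \cite{BL}.

Our starting point is the corner space of \cite{BDGL}. Following \cite{GGY}, that paper lets $S^2$ act on the corners $(s_1x, s_1s_2x, s_2x)$, for commutative $S$, and studies the action with idempotent ultrafilters in order to prove that regional proximality is an equivalence relation. We build a corner space of any dimension over any countable group. Idempotent ultrafilters show that each of its face actions is distal, and this yields a measure preserved by all of them. Since a corner nearly determines its missing vertex, each function $g \mapsto F(gx)$ with $F \in C(X)$ is then uniformly close to a sum of multiple correlation functions of the face actions. Finally, every multiple correlation function has a well-defined mean, and this forces uniqueness of the invariant measure on $X$.

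Two parts of this plan have precedents. Frantzikinakis \cite{Fra} showed that nilsequences on $\Z$ are uniform limits of linear combinations of correlation sequences, building on the use of cube completion by Green and Tao \cite[Section 11]{GT}. For amenable groups, the existence of the mean follows from the convergence theorems of Zorin-Kranich \cite{ZK} and Austin \cite{Austin16}. We give a short proof for all countable groups in Section~\ref{sec:corr}.

\subsection{Equidistribution and rigidity}

A \emph{compact $d$-step nilspace} is a compact metrizable space $N$ with distinguished sets of cubes; see \cite{Candela}. We need only two of its properties: the $(d+1)$-cubes form a closed subset of $N^{\{0,1\}^{d+1}}$, and two $(d+1)$-cubes that agree away from one vertex are equal. Call a map $\varphi$ from a group $G$ to $N$ \emph{polynomial} if $(\varphi(g_\omega h))_{\omega \subseteq [d+1]}$ is a cube for all $\bg \in G^{d+1}$ and $h \in G$. Examples are the polynomial orbits in a filtered nilmanifold and the orbits of any action on $N$ by nilspace translations. The next theorem extends the well-distribution of polynomial sequences in nilmanifolds \cite{Leibman}.

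\begin{Maintheorem}\label{thm:C}
Let $G$ be a countable group, $N$ be a compact $d$-step nilspace, and $\varphi: G \to N$ be polynomial. There is a measure $\mu_\varphi$ on $N$ such that, for all $F \in C(N)$,
\[
\lim_{n \to \infty}\ \sup_{h \in G}\ \Big| \sum_{g \in G} \rho_n(g) F(\varphi(gh)) - \int F \, d\mu_\varphi \Big| = 0
\]
in each of the following cases:
\begin{enumerate}
\item $\rho_n$ is the uniform measure on the $n$th set of a left F\o lner sequence;
\item $\rho_n = \frac1n \sum_{j=1}^n \nu^{*j}$, where $\nu$ is a probability measure whose support generates $G$.
\end{enumerate}
\end{Maintheorem}

Our last result is familiar for rotations, and it holds for inverse limits of nilsystems by \cite{HKM}.

\begin{Maintheorem}\label{thm:D}
Let $G$ be a countable group, and let $X$ and $Y$ be minimal metrizable $G$-systems, each with $\RP^{[\infty]} = \Delta$. Let $\mu$ be the invariant measure on $X$. If $\pi: X \to Y$ is a Borel map with $\pi(gx) = g\pi(x)$ for all $g \in G$ and $\mu$-almost all $x$, then $\pi$ agrees $\mu$-almost everywhere with a continuous equivariant surjection.
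\end{Maintheorem}

\subsection{Outline}

Section~\ref{sec:prelim} collects facts about distal systems and stationary measures. In Section~\ref{sec:rp}, we restate the condition $\RP^{[\infty]} = \Delta$, transfer it from semigroups to groups, and verify it for systems of finite order. Section~\ref{sec:corr} treats means of correlation functions, and Section~\ref{sec:corner} treats the corner space. Theorems~\ref{thm:A}--\ref{thm:D} are proved in Section~\ref{sec:proofs}. We close with two questions.

\section{Preliminaries}\label{sec:prelim}

The material in this section is standard. We include the short proofs.

\subsection{Ultrafilters and distality}

Let $X$ be an $S$-system. The semigroup $\beta S$ of ultrafilters on $S$ acts on $X$: the point $px$ is the limit of $sx$ along $p$. We use the following facts from \cite{HS}.
\begin{enumerate}
\item We have $(pq)x = p(qx)$ and $(\beta S)x = \overline{Sx}$. The action of $\beta S$ commutes with continuous equivariant maps.
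\item For every $p \in \beta S$, the left ideal $(\beta S)p$ contains an idempotent.
\item If $u \in \beta S$ is idempotent, $A \in u$, and $d \in \N$, then there is $\bs \in S^d$ with $s_\omega \in A$ for all $\omega \in \Omega_d$ \cite[Theorem 5.8]{HS}.
\end{enumerate}
The system $X$ is \emph{distal} if every $p \in \beta S$ acts injectively. Let $E(X)$ be the set of maps $x \mapsto px$ with $p \in \beta S$.

\begin{lemma}\label{lem:distal}
An $S$-system $X$ is distal if and only if every idempotent of $\beta S$ acts as the identity. In that case, $E(X)$ is a group of bijections, and every orbit closure is minimal.
\end{lemma}

\begin{proof}
An injective idempotent map is the identity. Conversely, suppose that all idempotents act as the identity. By Fact 2, $E(X)$ contains the identity map, and each of its elements has a left inverse in $E(X)$. Hence $E(X)$ is a group of bijections. The orbit closures are the orbits of this group, so they are minimal.
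\end{proof}

We also need two classical theorems. Let $G$ be a group and $Y$ be a minimal, distal, metrizable $G$-system.
\begin{enumerate}
\setcounter{enumi}{3}
\item (Furstenberg's structure theorem \cite{F63}; see \cite[Chapter V]{deVries} for this form.) There is a tower of factors $(Y_\xi)_{\xi \le \eta}$, indexed by ordinals, in which $Y_0$ is a point, $Y_\eta = Y$, and each limit stage is the inverse limit of the earlier ones. For each $\xi < \eta$, there are a $G$-system $\tilde Y$, a compact group $K$ acting continuously on $\tilde Y$ and commuting with $G$, and a factor map $\tilde Y \to Y_{\xi+1}$ such that the composition $\tilde Y \to Y_\xi$ identifies $Y_\xi$ with $\tilde Y / K$.
\item (Relatively invariant measures \cite{Glasner}.) For every factor map $Y \to X$, there is a weak*-continuous equivariant map $x \mapsto \theta_x$ from $X$ to the measures on $Y$ such that $\theta_x$ is carried by the fiber over $x$.
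\end{enumerate}

\subsection{Stationary measures}

Let $G$ be a countable group and $\nu$ be a probability measure on $G$. A measure $\mu$ on a $G$-system is \emph{$\nu$-stationary} if $\sum_g \nu(g)\, g\mu = \mu$. Stationary objects will always be produced by the Markov--Kakutani theorem: commuting continuous affine self-maps of a non-empty compact convex set have a common fixed point. We also use the strict convexity of Hilbert space in the following form. If $U$ is a unitary representation of $G$, then
\begin{equation}\label{eq:convex}
\sum_g \nu(g) U_g v = v \quad \Longrightarrow \quad U_g v = v \text{ whenever } \nu(g) > 0.
\end{equation}

\begin{lemma}\label{lem:support}
Let $G$ be a group and $\mu$ be a measure on a metrizable $G$-system. If every invariant Borel set has measure $0$ or $1$, then $\mu$ is carried by an orbit closure.
\end{lemma}

\begin{proof}
Fix a countable base. For each basic open set $U$ with $\mu(U) > 0$, the set $GU$ has measure $1$. Choose $x$ lying in all of these sets $GU$. Then $\overline{Gx}$ contains the support of $\mu$.
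\end{proof}

The next lemma says that distal actions are stiff in the sense of Furstenberg \cite{F98}.

\begin{lemma}\label{lem:stiff}
Let $G$ be a countable group, and let $\nu$ be a probability measure whose support generates $G$. Every $\nu$-stationary measure on a distal $G$-system is invariant.
\end{lemma}

\begin{proof}
Every continuous function comes from a metrizable factor, and factors of distal systems are distal by Lemma~\ref{lem:distal}. We may therefore assume that the system is metrizable. By the Krein--Milman theorem, it suffices to treat an extreme stationary measure $\mu$. The normalized restriction of $\mu$ to an invariant Borel set of positive measure is stationary, so invariant sets have measure $0$ or $1$. By Lemmas~\ref{lem:distal} and~\ref{lem:support}, $\mu$ is carried by a minimal subsystem $Y$.

Take the tower in Fact 4, and let $\mu_\xi$ be the image of $\mu$ on $Y_\xi$. We show by induction that $\mu_\xi$ is invariant. This is clear for $\xi = 0$ and at limit stages. Suppose that $\mu_\xi$ is invariant, and let $\tilde Y$ and $K$ be as in Fact 4. By the Markov--Kakutani theorem, $\mu_{\xi+1}$ lifts to a stationary measure $\tilde\mu$ on $\tilde Y$. The measure $\lambda = \int_K k\tilde\mu \, dk$ is the only $K$-invariant lift of $\mu_\xi$, so it is $G$-invariant.

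Let $V$ be an open neighborhood of the identity in $K$, with Haar measure $|V|$. The measure $\lambda_V = |V|^{-1}\int_V k\tilde\mu\, dk$ is stationary and has a bounded density with respect to $\lambda$. By \eqref{eq:convex}, applied in $L^2(\lambda)$, this density is $G$-invariant. Hence $\lambda_V$ is invariant. As $V$ shrinks to the identity, $\lambda_V$ converges to $\tilde\mu$. Therefore $\tilde\mu$ is invariant, and so is $\mu_{\xi+1}$.
\end{proof}

\section{Higher-order regional proximality for semigroup actions}\label{sec:rp}

\subsection{A uniform formulation}

It follows from the definition that continuous equivariant maps send $\RP^{[\infty]}$ into $\RP^{[\infty]}$. The condition $\RP^{[\infty]} = \Delta$ therefore passes to subsystems and to products. It also persists when the action is composed with a semigroup homomorphism.

Let $\alpha$ and $\gamma$ be entourages. We say that $(d,\alpha)$ \emph{controls} $\gamma$ if, for all $\bs \in S^d$ and $x,y \in X$,
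\begin{equation}\label{eq:control}
s_\omega(x,y) \in \alpha \text{ for all } \omega \in \Omega_d \quad \Longrightarrow \quad (x,y) \in \gamma.
\end{equation}
For $d=1$, this is the condition that defines backward equicontinuity in \cite{BDGL}.

\begin{lemma}\label{lem:control}
An $S$-system has $\RP^{[\infty]} = \Delta$ if and only if every entourage is controlled by some pair $(d,\alpha)$.
\end{lemma}

\begin{proof}
The compact sets $K_{d,\alpha} = \overline{\bigcup_{\bs \in S^d} \bigcap_{\omega \in \Omega_d} s_\omega^{-1}\alpha}$ decrease as $d$ grows and $\alpha$ shrinks, and their intersection is $\RP^{[\infty]}$. If this intersection is $\Delta$, then each entourage $\gamma$ contains some $K_{d,\alpha}$, and $(d,\alpha)$ controls $\gamma$. Conversely, if $(d,\alpha)$ controls $\gamma$, then $\RP^{[\infty]} \subseteq \overline{\gamma}$. The closures of the entourages intersect in $\Delta$.
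\end{proof}

\subsection{From semigroup actions to group actions}

\begin{lemma}\label{lem:group}
Let $X$ be an $S$-system with $\RP^{[\infty]} = \Delta$. Then $X$ is distal, and $S$ acts by homeomorphisms. The group $G$ generated by these homeomorphisms has the same orbit closures and the same invariant measures as $S$, and the $G$-system $X$ also has $\RP^{[\infty]} = \Delta$.
\end{lemma}

\begin{proof}
Let $u \in \beta S$ be idempotent and $x \in X$, and suppose that $(d,\alpha)$ controls $\gamma$. Since $u(x,ux) \in \Delta$, the set $\{s \in S \mid s(x,ux) \in \alpha\}$ belongs to $u$. Fact 3 and \eqref{eq:control} give $(x,ux) \in \gamma$. By Lemma~\ref{lem:control}, this holds for every entourage $\gamma$, so $ux = x$.

By Lemma~\ref{lem:distal}, $X$ is distal and $E(X)$ is a group of bijections. Thus $S$ acts by homeomorphisms and $G \subseteq E(X)$. It follows that $Sx \subseteq Gx \subseteq \overline{Sx}$. A measure preserved by $S$ is clearly preserved by $G$.

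It remains to check that if $(d,\alpha)$ controls $\gamma$ for $S$, then it does so for $G$. Since $G \subseteq E(X)$, it is enough to prove \eqref{eq:control} for tuples $(p_1,\dots,p_d)$ in $\beta S$. Suppose that $p_\omega(x,y) \in \alpha$ for all $\omega \in \Omega_d$. We replace $p_1, \dots, p_d$ in turn by elements of $S$ while keeping these conditions. Once $p_1,\dots,p_{i-1}$ have been replaced, each condition involving $p_i$ has the form $w p_i z \in \alpha$, where $z \in X^2$ does not depend on $p_i$ and $w$ is a continuous map. These are finitely many open conditions on $p_i$, so they hold for some element of $S$. At the end, \eqref{eq:control} gives $(x,y) \in \gamma$.
\end{proof}

\subsection{Cubes}

Let $G$ be a group and $X$ be a $G$-system. Define the space of \emph{ordered cubes} by
\[
Q^{[n]}(X) = \overline{\big\{ (g_\omega x)_{\omega \subseteq [n]} \mid \bg \in G^n,\ x \in X \big\}} \subseteq X^{\{0,1\}^n}.
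\]
A set of configurations has \emph{unique completion} if any two of its members that agree away from one vertex are equal.

\begin{lemma}\label{lem:cubes}
Let $X$ be a $G$-system with a dense orbit. If $Q^{[d+1]}(X)$ has unique completion, then $\RP^{[d]} = \Delta$.
\end{lemma}

\begin{proof}
For $\bg \in G^d$ and $x,y \in X$, let $\bc(\bg,x,y)$ be the configuration equal to $g_\omega x$ at $\omega$ and to $g_\omega y$ at $\omega \cup \{d+1\}$, for each $\omega \subseteq [d]$. It lies in $Q^{[d+1]}(X)$ when $y \in Gx$. Such pairs $(x,y)$ are dense in $X^2$, so it always lies in $Q^{[d+1]}(X)$.

Let $(x,y) \in \RP^{[d]}$. By compactness, there are nets $x_i \to x$, $y_i \to y$, and $\bg^i \in G^d$ such that $g^i_\omega x_i$ and $g^i_\omega y_i$ have a common limit for each $\omega \in \Omega_d$. The limits of $\bc(\bg^i,x_i,y_i)$ and $\bc(\bg^i,x_i,x_i)$ agree away from the vertex $\{d+1\}$, where they equal $y$ and $x$. Hence $x = y$.
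\end{proof}

\begin{lemma}[{cf.\ \cite[Theorem 7.14]{GGY}}]\label{lem:order}
A minimal $G$-system of order $d$ has $\RP^{[d]} = \Delta$.
\end{lemma}

\begin{proof}
Put $n = d+1$ and $F_i = \{\omega \subseteq [n] \mid i \in \omega\}$. The element $[g_1]_{F_1}\cdots[g_n]_{F_n}$ of $\HK^{[n]}$ has $g_\omega$ in coordinate $\omega$, so $Q^{[n]}(X) \subseteq C^{[n]}(X)$. By Lemma~\ref{lem:cubes}, it suffices to show that $C^{[n]}(X)$ has unique completion.

Let $u \in \beta G$ be idempotent and $x \in X$. For every neighborhood $V$ of $ux$, Fact 3 gives $\bg \in G^n$ with $g_\omega x \in V$ for all $\omega \in \Omega_n$. Hence $(x,ux,\dots,ux) \in C^{[n]}(X)$, and so $ux = x$. An idempotent of $\beta \HK^{[n]}$ acts on each coordinate through an idempotent of $\beta G$. By Lemma~\ref{lem:distal}, the $\HK^{[n]}$-system $C^{[n]}(X)$ is distal and minimal.

Suppose that $\bc, \bc' \in C^{[n]}(X)$ agree away from one vertex. By minimality, $p\bc$ is constant for some $p \in \beta\HK^{[n]}$. Since $p$ acts coordinatewise, $p\bc'$ agrees with $p\bc$ away from that vertex. As $X$ has order $d$, we get $p\bc' = p\bc$. Distality gives $\bc' = \bc$.
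\end{proof}

\subsection{A recurrence criterion}

The following sufficient condition was mentioned in the introduction. It is not needed later.

\begin{lemma}\label{lem:IP}
Let $X$ be an $S$-system. Suppose that for every entourage $\alpha$ there is $r \in \N$ such that, for all $x \in X$ and $\bt \in S^r$, some $\omega \in \Omega_r$ has $(x,t_\omega x) \in \alpha$. Then $\RP^{[\infty]} = \Delta$.
\end{lemma}

\begin{proof}
Given an entourage $\gamma$, choose a symmetric entourage $\alpha$ with $\alpha\circ\alpha\circ\alpha \subseteq \gamma$, and take $r$ as in the hypothesis. By the finite form of Hindman's finite unions theorem \cite{HS}, there is $d$ such that every $2$-coloring of $\Omega_d$ admits $\eta_1,\dots,\eta_r \in \Omega_d$ with $\max\eta_j < \min\eta_{j+1}$ whose non-empty unions all have one color.

Suppose that $s_\omega(x,y) \in \alpha$ for all $\omega \in \Omega_d$. Color $\omega$ according to whether $(x,s_\omega x) \in \alpha$, choose $\eta_1,\dots,\eta_r$ as above, and put $t_j = s_{\eta_j}$. By hypothesis, $(x,t_\omega x) \in \alpha$ for some $\omega \in \Omega_r$, and hence for all of them. Also $(y,t_\omega y) \in \alpha$ for some $\omega \in \Omega_r$. Since $t_\omega(x,y) \in \alpha$, we get $(x,y) \in \gamma$. Thus $(d,\alpha)$ controls $\gamma$, and Lemma~\ref{lem:control} applies.
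\end{proof}

\section{Correlation functions}\label{sec:corr}

Throughout this section, $G$ is a countable group and $\nu$ is a symmetric probability measure on $G$ with full support.

\subsection{The spaces $\cC_k$}

It is convenient to describe measure-preserving actions algebraically. Let $\cA$ be a commutative unital $C^*$-algebra with a state $\tau$. Let $T_1,\dots,T_k$ be pairwise commuting actions of $G$ on $\cA$ by $\tau$-preserving automorphisms, with $T_i^{gh} = T_i^gT_i^h$. Write $T_{[i,j]}^g = T_i^g \cdots T_j^g$, with the empty product equal to the identity. Since the actions commute, each $T_{[i,j]}$ is again an action. A \emph{correlation of length $k$} is a function of the form
\begin{equation}\label{eq:corr}
c(g) = \tau\Big( f_0 \prod_{j=1}^k T_{[1,j]}^g f_j \Big), \qquad f_0,\dots,f_k \in \cA.
\end{equation}
Let $\cC_k$ be the closed linear span in $\ell^\infty(G)$ of all correlations of length $k$. Thus $\cC_0$ consists of the constants.

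\begin{lemma}\label{lem:closure}
The space $\cC_k$ is preserved by inversion of the variable and by left and right translations.
\end{lemma}

\begin{proof}
Replacing $f_j$ by $T_{[1,j]}^h f_j$ in \eqref{eq:corr} gives the function $g \mapsto c(gh)$. Since $T_{[1,k]}^g$ preserves $\tau$,
\[
c(g^{-1}) = \tau\Big( f_k \prod_{j=0}^{k-1} T_{[j+1,k]}^g f_j \Big),
\]
which is a correlation for the actions $T_k,\dots,T_1$. Left translations are compositions of inversions and right translations.
\end{proof}

\subsection{The mean of a correlation function}

A \emph{mean} is a state $M$ on $\ell^\infty(G)$. We write $M_g\, c(g)$ for $M(c)$. Call $M$ \emph{left-stationary} or \emph{right-stationary} if, respectively,
\[
M(c) = \sum_h \nu(h)\, M_g\, c(hg) \qquad \text{or} \qquad M(c) = \sum_h \nu(h)\, M_g\, c(gh)
\]
for all $c \in \ell^\infty(G)$. Since $\nu$ is symmetric, inversion exchanges the two notions. By the Markov--Kakutani theorem, some mean has both properties.

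Step 2 of the next proof is a form of the reduction used by Walsh \cite{Walsh} and recast by Austin \cite{Austin15}. Step 1 takes the place of amenability.

\begin{theorem}\label{thm:mean}
For every $k \ge 0$, all left-stationary and all right-stationary means have the same restriction to $\cC_k$. This restriction is invariant under left and right translations.
\end{theorem}

\begin{proof}
The case $k=0$ is trivial. Let $k \ge 1$, assume the theorem for $k-1$, and let $c$ be as in \eqref{eq:corr}.

\emph{Step 1: a right-stationary mean $M$ is right-invariant on $\cC_k$.}
On the algebraic tensor product $\cA^{\otimes k}$, consider the action $D^g = T_{[1,1]}^g \otimes \dots \otimes T_{[1,k]}^g$. For $\Phi \in \cA^{\otimes k}$, let $u_\Phi(g) \in \cA$ be the image of $D^g\Phi$ under the multiplication map. Then
\begin{equation}\label{eq:shift}
u_{D^h\Phi}(g) = u_\Phi(gh).
\end{equation}
Define a positive semidefinite form by
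\[
[\Phi,\Psi] = M_g\, \tau\big( u_\Phi(g) \overline{u_\Psi(g)} \big).
\]
If $\Phi = \bigotimes_j a_j$ and $\Psi = \bigotimes_j b_j$, then, because $T_1^g$ preserves $\tau$,
\[
\tau\big( u_\Phi(g) \overline{u_\Psi(g)} \big) = \tau\Big( a_1\overline{b_1} \prod_{j=2}^k T_{[2,j]}^g (a_j \overline{b_j}) \Big).
\]
This is a correlation of length $k-1$. By the induction hypothesis and \eqref{eq:shift}, each $D^h$ preserves the form. Hence $D$ induces a unitary representation on the associated Hilbert space.

Put $L(\Phi) = M_g\, \tau(f_0\, u_\Phi(g))$. The Cauchy--Schwarz inequality gives $|L(\Phi)| \le \|f_0\| [\Phi,\Phi]^{1/2}$, so $L = [\,\cdot\,,\zeta]$ for some vector $\zeta$. By right-stationarity and \eqref{eq:shift}, we have $L(\Phi) = \sum_h \nu(h) L(D^h\Phi)$. Since $\nu$ is symmetric, this says that $\zeta = \sum_h \nu(h) D^h \zeta$. By \eqref{eq:convex}, $\zeta$ is invariant, so $L(D^h\Phi) = L(\Phi)$ for all $h$. Taking $\Phi = f_1 \otimes \dots \otimes f_k$ gives $M_g\, c(gh) = M(c)$. This completes Step 1. By Lemma~\ref{lem:closure}, it follows that left-stationary means are left-invariant on $\cC_k$.

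\emph{Step 2: two left-stationary means $M$ and $M'$ agree on $\cC_k$.}
Put $u(g) = \prod_{j=1}^k T_{[1,j]}^g f_j$. Let $L^2(\tau)$ be the Hilbert space of the form $\langle a,b\rangle = \tau(a\overline{b})$ on $\cA$. Define $v,v' \in L^2(\tau)$ by
\[
\langle v,w \rangle = M_g\, \langle u(g),w\rangle \quad\text{and}\quad \langle v',w \rangle = M'_g\, \langle u(g),w\rangle \qquad (w \in L^2(\tau)).
\]
For fixed $g$, the function $h \mapsto \tau(u(g)\overline{u(h)})$ is a correlation of length $k$. Since $M$ is left-invariant on $\cC_k$,
\begin{equation}\label{eq:reduce}
\langle u(g),v\rangle = M_h\, \tau\big(u(g)\overline{u(gh)}\big) = M_h\, \tau\Big( \prod_{j=1}^k T_{[2,j]}^g \big( f_j \cdot T_{[1,j]}^h \overline{f_j} \big) \Big).
\end{equation}
The second equality again uses that $T_1^g$ preserves $\tau$.

Equip the algebra $\cA' = \ell^\infty(G,\cA)$ with the state $\tau'(f') = M_h\, \tau(f'(h))$ and with the coordinatewise actions of $T_2,\dots,T_k$. These actions commute and preserve $\tau'$. Define $f_j' \in \cA'$ by $f_j'(h) = f_j \cdot T_{[1,j]}^h\overline{f_j}$. The right-hand side of \eqref{eq:reduce} is
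\[
\tau'\Big( f_1' \prod_{j=2}^k T_{[2,j]}^g f_j' \Big),
\]
a correlation of length $k-1$ in the variable $g$. By the induction hypothesis, $M$ and $M'$ agree on it. In other words, $\langle v,v\rangle = \langle v',v\rangle$. Exchanging the roles of $M$ and $M'$ gives $\langle v,v'\rangle = \langle v',v'\rangle$. Hence $v = v'$, and
\[
M(c) = \langle v,\overline{f_0}\rangle = \langle v',\overline{f_0}\rangle = M'(c).
\]
This completes Step 2.

By Lemma~\ref{lem:closure}, all right-stationary means also agree on $\cC_k$. Some mean is stationary on both sides, so the two common restrictions coincide. Step 1 shows that this restriction is invariant on both sides.
\end{proof}

\section{Corner space}\label{sec:corner}

Throughout this section, $G$ is a countable group, $X$ is a $G$-system with $\RP^{[\infty]} = \Delta$, and $x \in X$.

\subsection{The face actions}

Fix $d \in \N$. The \emph{corner} at $\bs \in G^d$ is $(s_\omega x)_{\omega \in \Omega_d}$. If $G$ is abelian, the effect of replacing $s_i$ by $s_ig$ can be read off from the corner itself. For general $G$ it cannot, so we record the corners at all right translates of $\bs$. Define $z_{\bs} \in X^{\Omega_d \times G^d}$ by
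\[
z_{\bs}(\omega,\bt) = (\bs\bt)_\omega\, x, \qquad \text{where } \bs\bt = (s_1t_1,\dots,s_dt_d).
\]
The \emph{corner space} $Z$ is the closure of $\{z_{\bs} \mid \bs \in G^d\}$.

Write $g^{(i)} \in G^d$ for the tuple with $g$ in position $i$ and the identity elsewhere. The $i$th \emph{face action} is given by
\[
(\sigma_i^g z)(\omega,\bt) = z\big(\omega, (g^{-1})^{(i)}\bt\big).
\]
We have $\sigma_i^g z_{\bs} = z_{\bs (g^{-1})^{(i)}}$. Hence $\sigma_1,\dots,\sigma_d$ are pairwise commuting actions of $G$ on $Z$ by homeomorphisms.

\subsection{Corner space dynamics}

The point of the next proof is that inserting an ordered product into the middle of a word is the same as multiplying the word on the left by an ordered product of conjugates. Condition \eqref{eq:control} holds uniformly over all tuples, so it is insensitive to this conjugation.

\begin{lemma}\label{lem:face}
Each face action on $Z$ is distal.
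\end{lemma}

\begin{proof}
Fix $i \in [d]$, an idempotent $u \in \beta G$, and $z \in Z$. Let $z'$ be the limit of $\sigma_i^g z$ along $u$. By Lemma~\ref{lem:distal}, we must show that $z(\omega,\bt) = z'(\omega,\bt)$ for each $(\omega,\bt)$. If $i \notin \omega$, this holds because $z(\omega,\bt)$ does not depend on $t_i$. Suppose that $i \in \omega$.

Let $\gamma$ be an entourage, and choose $(r,\alpha)$ controlling $\gamma$. Let $V$ be an open neighborhood of $z'(\omega,\bt)$ with $V \times V \subseteq \alpha \cap \gamma$. The set of $g$ with $(\sigma_i^g z)(\omega,\bt) \in V$ belongs to $u$. By Fact 3, it contains all ordered products of some $g_1,\dots,g_{r+1}$. Put $h_j = g_{r+2-j}^{-1}$. The ordered products of the $h_j$ are the inverses of the ordered products of the $g_j$, so
\[
z\big(\omega, (h_\eta)^{(i)}\bt\big) \in V \qquad \text{for all } \eta \in \Omega_{r+1}.
\]
By the definition of $Z$, there is $\bs \in G^d$ such that these finitely many conditions hold with $z_{\bs}$ in place of $z$, and such that the point $y = z_{\bs}(\omega,\bt)$ satisfies $(z(\omega,\bt),y) \in \gamma$.

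Cut the word $(\bs\bt)_\omega$ between $s_i$ and $t_i$, and write it as $ww'$. Then $y = ww'x$, and
\[
z_{\bs}\big(\omega,h^{(i)}\bt\big) = whw'x = (whw^{-1})y \qquad \text{for all } h \in G.
\]
With $k_j = wh_jw^{-1}$, we conclude that $k_\eta y \in V$ for all $\eta \in \Omega_{r+1}$. In particular,
\[
k_\eta (y,k_{r+1}y) \in V \times V \subseteq \alpha \qquad \text{for all } \eta \in \Omega_r.
\]
By \eqref{eq:control}, $(y,k_{r+1}y) \in \gamma$. Also $(k_{r+1}y, z'(\omega,\bt)) \in V \times V \subseteq \gamma$. Therefore $(z(\omega,\bt),z'(\omega,\bt)) \in \gamma\circ\gamma\circ\gamma$. Since $\gamma$ was arbitrary, the two points are equal.
\end{proof}

Let $\cB \subseteq \ell^\infty(G^d)$ be the algebra of functions $\bs \mapsto f(z_{\bs})$ with $f \in C(Z)$. It is isomorphic to $C(Z)$, and it contains $\bs \mapsto \phi(s_\omega x)$ for all $\phi \in C(X)$ and $\omega \in \Omega_d$. Define
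\[
(R_i^g f)(\bs) = f\big(\bs g^{(i)}\big).
\]
Then $R_i^{gh} = R_i^gR_i^h$, the actions $R_1,\dots,R_d$ commute, and on $\cB$ the operator $R_i^g$ corresponds to composition with $\sigma_i^{g^{-1}}$.

\begin{corollary}\label{cor:state}
There is a state $\tau$ on $\ell^\infty(G^d)$ whose restriction to $\cB$ is preserved by $R_1,\dots,R_d$.
\end{corollary}

\begin{proof}
Let $\nu$ be a probability measure on $G$ with full support. The face actions commute, so the Markov--Kakutani theorem gives a measure on $Z$ that is $\nu$-stationary for each of them. By Lemmas~\ref{lem:stiff} and~\ref{lem:face}, it is invariant under each of them. This measure is a state on $\cB$, and we extend it to $\ell^\infty(G^d)$ by the Hahn--Banach theorem.
\end{proof}

If $G$ is amenable, one can instead take for $\tau$ any right-invariant mean on $G^d$.

\subsection{From orbits to correlation functions}

\begin{theorem}\label{thm:approx}
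For all $F \in C(X)$ and $\eps > 0$, there are $d \in \N$ and $c \in \cC_d$ such that $|F(gx) - c(g)| \le \eps$ for all $g \in G$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:control}, some pair $(d,\alpha)$ controls the entourage $\{(y,y') \mid |F(y) - F(y')| < \eps\}$. Choose a continuous partition of unity $\phi_1,\dots,\phi_m$ on $X$ such that $\{\phi_n > 0\} \times \{\phi_n > 0\} \subseteq \alpha$ for each $n$. For $\bn = (n_\omega) \in [m]^{\Omega_d}$, $\bs \in G^d$, and $y \in X$, put
\[
P_{\bn}(\bs,y) = \prod_{\omega \in \Omega_d} \phi_{n_\omega}(s_\omega y).
\]
These functions are non-negative, and their sum over $\bn$ is $1$. If $P_{\bn}(\bs,y)$ and $P_{\bn}(\bs,y')$ are both positive, then $|F(y) - F(y')| < \eps$ by \eqref{eq:control}. Let $a_{\bn}(\bs)$ be the value of $F$ at some point $y$ with $P_{\bn}(\bs,y) > 0$, or $0$ if there is no such point. Then $a_{\bn} \in \ell^\infty(G^d)$, and
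\begin{equation}\label{eq:pointwise}
\Big| F(gx) - \sum_{\bn} a_{\bn}(\bs) P_{\bn}(\bs,gx) \Big| \le \eps \qquad \text{for all } g \in G \text{ and } \bs \in G^d.
\end{equation}

We now group the factors of $P_{\bn}$ by the largest element of $\omega$. Define $f_{\bn,i} \in \cB$ by
\[
f_{\bn,i}(\bs) = \prod_{\omega \in \Omega_d:\ \max\omega = i} \phi_{n_\omega}(s_\omega x).
\]
If $\max \omega = i$, then replacing $s_i$ by $s_ig$ turns $s_\omega x$ into $s_\omega gx$. Moreover, $f_{\bn,i}$ does not depend on $s_{i+1},\dots,s_d$. Hence
\[
P_{\bn}(\,\cdot\,,gx) = \prod_{i=1}^d R_i^g f_{\bn,i} = \prod_{i=1}^d R_i^g R_{i+1}^g \cdots R_d^g f_{\bn,i} = \prod_{j=1}^d T_{[1,j]}^g f_{\bn,d+1-j},
\]
where $T_j = R_{d+1-j}$.

Let $\tau$ be the state from Corollary~\ref{cor:state}, and put
\[
c_{\bn}(g) = \tau\Big( a_{\bn} \prod_{j=1}^d T_{[1,j]}^g f_{\bn,d+1-j} \Big).
\]
Applying $\tau$ to \eqref{eq:pointwise} in the variable $\bs$ gives $|F(gx) - \sum_{\bn} c_{\bn}(g)| \le \eps$ for all $g$.

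It remains to show that $c_{\bn} \in \cC_d$, although $a_{\bn}$ need not lie in $\cB$. For $b \in \cB$ we have $|\tau(a_{\bn}b)| \le \|a_{\bn}\|_\infty\, \tau(|b|^2)^{1/2}$. By the Riesz representation theorem in the Hilbert space completion of $\cB$, the functional $b \mapsto \tau(a_{\bn}b)$ is a limit, uniformly on the unit ball of $\cB$, of functionals $b \mapsto \tau(f_0b)$ with $f_0 \in \cB$. Thus $c_{\bn}$ is a uniform limit of correlations of length $d$ for the algebra $\cB$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Countable groups}

\begin{theorem}\label{thm:countable}
Let $G$ be a countable group, and let $\nu$ be a symmetric probability measure on $G$ with full support. If $X$ is a $G$-system with $\RP^{[\infty]} = \Delta$, then each orbit closure in $X$ carries exactly one $\nu$-stationary measure, and this measure is invariant.
\end{theorem}

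\begin{proof}
We may assume that $X = \overline{Gx}$. A stationary measure exists by the Markov--Kakutani theorem, and it is invariant by Lemmas~\ref{lem:stiff} and~\ref{lem:group}.

Let $\mu$ be any stationary measure. The map sending $F$ to $g \mapsto F(gx)$ is a unital isometric embedding of $C(X)$ in $\ell^\infty(G)$. By the Hahn--Banach theorem, there is a mean $M$ with
\[
M_g\, F(gx) = \int F\, d\mu \qquad \text{for all } F \in C(X).
\]
The means with this property form a compact convex set. Since $\mu$ is stationary, this set is preserved by the map that sends $M$ to the mean $c \mapsto \sum_h \nu(h) M_g\, c(hg)$. We may therefore choose $M$ to be left-stationary.

By Theorems~\ref{thm:mean} and~\ref{thm:approx}, the function $g \mapsto F(gx)$ is a uniform limit of functions on which all left-stationary means agree. So all left-stationary means agree on it, and $\int F\, d\mu$ does not depend on $\mu$.
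\end{proof}

\subsection{Proofs of Theorems \ref{thm:A} and \ref{thm:B}}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Orbit closures are minimal by Lemmas~\ref{lem:distal} and~\ref{lem:group}. By Lemma~\ref{lem:group}, we may assume that $S = G$ is a group, and we may also assume that $X = \overline{Gx}$. Theorem~\ref{thm:countable} applies to every countable subgroup $H$ of $G$. In particular, the compact sets of $H$-invariant measures on $X$ are non-empty. They have the finite intersection property, so a $G$-invariant measure exists.

Let $\mu_1$ and $\mu_2$ be $G$-invariant measures, and let $F \in C(X)$. Measures with finite support in $Gx$ are weak*-dense among all measures on $X$. Thus, for each finite set $A \subseteq G$, each $n \in \N$, and each $i \in \{1,2\}$, there are a finite set $B \subseteq G$ and a measure $\rho$ carried by $Bx$ such that
\[
\Big| \int F(ay)\, d\rho(y) - \int F\, d\mu_i \Big| < \frac1n \qquad \text{for all } a \in A.
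\]
By taking the union of an increasing sequence of countable subgroups, we find a countable subgroup $H$ such that $B$ can be chosen inside $H$ whenever $A \subseteq H$.

Let $K_i$ be the set of measures $\rho$ on $\overline{Hx}$ with $\int F(ay)\, d\rho(y) = \int F\, d\mu_i$ for all $a \in H$. By compactness and the choice of $H$, this set is non-empty. It is also compact, convex, and $H$-invariant. Fix a symmetric probability measure $\nu$ with support $H$. By the Markov--Kakutani theorem, each $K_i$ contains a $\nu$-stationary measure. By Theorem~\ref{thm:countable}, these two measures coincide. Hence $\int F\, d\mu_1 = \int F\, d\mu_2$. Since $F$ was arbitrary, $\mu_1 = \mu_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Combine Lemma~\ref{lem:order} and Theorem~\ref{thm:B}.
\end{proof}

The same conclusion holds for the cube spaces.

\begin{corollary}
Let $G$ be a group and $X$ be a minimal $G$-system with $\RP^{[\infty]} = \Delta$. For every $n$, the $\HK^{[n]}$-system $C^{[n]}(X)$ is uniquely ergodic.
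\end{corollary}

\begin{proof}
The group $\HK^{[n]}$ acts on each coordinate of $X^{\{0,1\}^n}$ through a homomorphism to $G$. The product therefore has $\RP^{[\infty]} = \Delta$, and $C^{[n]}(X)$ is an orbit closure in it.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:C} and \ref{thm:D}}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $G$ act on $N^G$ by $(gy)(a) = y(ag)$, and let $Y$ be the orbit closure of $\varphi$. For $a,h \in G$ and $\bg \in G^{d+1}$, we have $ag_\omega h = g'_\omega ah$, where $g'_i = ag_ia^{-1}$. Hence $(\varphi(ag_\omega h))_\omega$ is a cube in $N$. Passing to limits, we see that $(y_\omega(a))_\omega$ is a cube in $N$ for every $(y_\omega) \in Q^{[d+1]}(Y)$ and every $a \in G$. So $Q^{[d+1]}(Y)$ has unique completion.

By Lemma~\ref{lem:cubes}, Lemma~\ref{lem:group}, and Theorem~\ref{thm:B}, the system $Y$ is distal and has a unique invariant measure $\mu$. Let $\mu_\varphi$ be the image of $\mu$ under evaluation at the identity of $G$.

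Let $(h_n)$ be any sequence in $G$, and consider the measures $\sum_g \rho_n(g)\, \delta_{gh_n\varphi}$ on $Y$. In the first case of the theorem, each of their limit points is invariant. In the second, each limit point is $\nu$-stationary, and hence invariant by Lemma~\ref{lem:stiff}. In both cases the measures converge to $\mu$. The value of $gh_n\varphi$ at the identity is $\varphi(gh_n)$, and $(h_n)$ was arbitrary, so the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
The measure $\mu$ is ergodic because it is the only invariant measure on $X$. Its image $\lambda$ under $x \mapsto (x,\pi(x))$ is therefore an ergodic invariant measure on $X \times Y$. By Lemma~\ref{lem:support}, $\lambda$ is carried by an orbit closure $J$. The product $X \times Y$ has $\RP^{[\infty]} = \Delta$, so $J$ is distal, minimal, and uniquely ergodic.

Apply Fact 5 to the projection $J \to X$ to obtain $x \mapsto \theta_x$. The measure $\int \theta_x\, d\mu(x)$ is invariant, so it equals $\lambda$. By uniqueness of disintegrations, $\theta_x = \delta_{(x,\pi(x))}$ for $\mu$-almost every $x$. The set of $x$ for which $\theta_x$ is a point mass is closed, invariant, and non-empty, so it is all of $X$. Thus $\theta_x = \delta_{(x,\pi'(x))}$ for a continuous equivariant map $\pi': X \to Y$ that equals $\pi$ almost everywhere. Since $Y$ is minimal, $\pi'$ is surjective.
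\end{proof}

\section{Two questions on noncommutative groups}

If $\RP^{[d]} = \Delta$, then the proofs of Lemma~\ref{lem:control} and Theorem~\ref{thm:approx} work with this fixed $d$, and every function $g \mapsto F(gx)$ lies in $\cC_d$. For $d=1$ the converse holds for minimal systems, since functions in $\cC_1$ are weakly almost periodic and minimal weakly almost periodic systems are equicontinuous.

\begin{question}
Let $G$ be a countable non-abelian group, $X$ be a minimal $G$-system, and $x \in X$. Suppose that $g \mapsto F(gx)$ lies in $\cC_d$ for every $F \in C(X)$. Must $\RP^{[d]}$ be trivial?
\end{question}

In \cite{AJS}, unique ergodicity is used to find sums of $k$ infinite sets inside dense subsets of countable abelian groups. That paper also records the following problem, which our results do not settle.

\begin{question}[{\cite{AJS}}]
Let $G$ be a countably infinite amenable group and $k \ge 3$. Does every subset of $G$ with positive density along a two-sided F\o lner sequence contain a product $B_1B_2\cdots B_k$ of infinite sets?
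\end{question}

\end{document}
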